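\documentclass[11pt,british,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Photonic Josephson junctions with guaranteed phase locking in networks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Josephson junctions between condensates of light are the building blocks of a class of analog spin glass simulators. These devices rely on the light settling in a minimum of an XY energy. Real junctions, however, shift the optical frequency and respond with a delay, and either effect can prevent this. Here, we prove that a single condition on the linear response of the junctions makes a network of any size relax to a stationary state, for every pump strength and every initial condition. The stable states are then exactly the local minima of a soft-spin XY energy. The condition is also necessary, apart from one borderline case. We design a thermo-optically controlled junction for photon Bose-Einstein condensates that meets it and whose coupling can be set to any real value in an interval around zero. Finally, we determine the strongest coupling $J$ that is compatible with a transit time $\tau$ in a reflection-free junction. With $D$ junctions per condensate, the limit is $D|J|\tau\simeq1.849$, the inverse of the H\"ormander-Bernhardsson constant. This is 85\% above the limit for a plain delay line.
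\end{abstract}
\maketitle

\section{Introduction}

Many combinatorial problems can be written as the search for the ground state of a spin system \cite{Luc14}. For XY spins, this has led to simulators in which each spin is the phase of a laser \cite{Nix13}, a polariton condensate \cite{Ber17} or a photon Bose-Einstein condensate (BEC) \cite{Kla10,Vre20}. Vretenar \emph{et al.} \cite{Vre20} demonstrated a junction between photon BECs whose phase jump is switched between $0$ and $\pi$ by a thermo-optical potential, and they connected four such junctions. They showed that the gain of a network has the form of an XY Hamiltonian, and pointed out two gaps in this correspondence. The photon numbers need not be equal, and the state of highest gain need not be stationary, so that the network may never settle. Later experiments found both dispersive and dissipative couplings in this system \cite{Toe22}.

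If the couplings are instantaneous and purely dissipative, the dynamics is a gradient descent, and the photon numbers can be equalised by feedback or by strong pumping \cite{Kal18,Hon20}. Recent proposals use higher-order losses \cite{Yu26} or a gated pump \cite{Din26} for the same purpose and support this with simulations. Junctions in which light propagates are not instantaneous, however \cite{Toe20}. Transit times of about $2\,$ps have been measured in polariton graphs that lock within some ten picoseconds \cite{Ari26}. Delay is known to create additional oscillating states \cite{Lan80,Sch89}, and its effect on such networks has mainly been studied by linearising about a locked state \cite{Ear03,Ari26,Bar26}. The closest global result known to us concerns Hopfield networks with a single delay, which converge if the product of delay, neuron gain and coupling norm is below one \cite{Ye94}.

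In this work, we obtain a sharp condition for global phase locking with junctions of arbitrary frequency response, and we construct a continuously tunable photon BEC junction that satisfies it. Within a single-mode description of the condensates, this closes both gaps of Ref.~\cite{Vre20} without feedback and without neglecting the propagation of light. We furthermore find the optimal reflection-free junction. All results are analytical.

\section{Model system}

We start from the dissipative Schr\"odinger equation of Ref.~\cite{Vre20}, with the Kennard-Stepanov absorption linearised in frequency and with noise omitted. The absorption then multiplies every time derivative by $1+i\kappa$. Here, $\kappa=\hbar\Gamma_\downarrow/2k_BT$, which is about $0.013$ for an absorption rate $\Gamma_\downarrow=1\,\text{ps}^{-1}$ at room temperature. Each of the $N$ condensates is a single mode $\psi_i=\sqrt{n_i}\,e^{-i\theta_i}$ in a frame rotating at a common reference frequency. The junctions are linear, so their fields can be eliminated exactly. This leaves
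\begin{equation}
(1+i\kappa)\dot\psi_i(t)+\sum_j\int_{[0,t]}\sigma_{ij}(ds)\,\psi_j(t-s)=\left(p_i-\Gamma|\psi_i|^2\right)\psi_i+f_i(t)\;, \label{eq:model}
\end{equation}
with net gain $p_i$ and gain saturation $\Gamma>0$. The complex kernel $\sigma$ may contain delta functions. It therefore covers detunings, instantaneous couplings, delay lines and multiple reflections. The term $f$ is the light that is stored in the junctions at $t=0$. We assume reciprocity, $\sigma_{ij}=\sigma_{ji}$, and a finite memory: for some $b>0$, both $\int e^{bs}|\sigma_{ij}|(ds)$ and $\sup_t e^{bt}|f(t)|$ are finite. The response to a signal $e^{-i\omega t}$ is the symmetric matrix
\begin{equation}
\Sigma(\omega)=\int e^{i\omega s}\,\sigma(ds)\;.
\end{equation}
Its real part describes losses and its imaginary part describes frequency shifts. We define the couplings by $J_{ij}=-\Sigma_{ij}(0)$ for $i\neq j$, so that a real $J_{ij}$ is purely dissipative.

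The junction that we propose is a waveguide of length $\ell$ with reflecting ends. It contains a potential well of depth $\hbar w$, as in Ref.~\cite{Vre20}, and in addition a narrow barrier of strength $u\geq0$ at its centre. Both can be written by the heating laser. The field in the waveguide obeys
\begin{align}
(1+i\kappa)\,\partial_t\phi&=-(\gamma+iH)\phi-ig\left[\delta(x)\psi_1+\delta(x-\ell)\psi_2\right]\;,\label{eq:link}\\
H&=-a\,\partial_x^2-w+u\,\delta(x-\ell/2)\;,
\end{align}
with Neumann boundary conditions. Here, $a=\hbar/2m$ contains the effective photon mass, $\gamma$ is the damping rate and $g$ is a fixed tunnelling amplitude. The two condensates are driven by $-ig\phi(0,t)$ and $-ig\phi(\ell,t)$, respectively. For $\kappa>0$ and $\kappa w<\gamma$, every waveguide mode is damped, and the junction has the form (\ref{eq:model}) (see Appendix A.1).

\section{Results}

\subsection{Single junction}

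The coupling produced by eq.~(\ref{eq:link}) is
\begin{equation}
J=\frac{ig^2}{u\cos^2(k\ell/2)-ak\sin(k\ell)}\;,\qquad ak^2=w+i\gamma\;, \label{eq:J}
\end{equation}
where $\re k>0$ (see Appendix A.2). Without the central barrier, $J$ is real only at isolated depths. The barrier removes this restriction. Let the depth be adjustable such that $\ell\,\re k$ covers an interval $[j\pi,(j+3)\pi]$ with an integer $j\geq1$, and let $\kappa w<\gamma$ throughout. Then \emph{every} real coupling with
\begin{equation}
0<|J|<J_{\max}=\frac{g^2}{\max|ak\sin(k\ell)|} \label{eq:Jmax}
\end{equation}
is realised exactly by some depth in this range and some $u>0$. The maximum is taken over the tuning range. Positive and negative values give $0$- and $\pi$-junctions, and $u\to\infty$ switches the junction off. Sign and magnitude are thus programmable in a fixed nanostructure, with no dispersive part.

The junction also has a memory, which can be bounded at all frequencies. Its $2\times2$ response satisfies
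\begin{equation}
\|\Sigma(\omega)-\Sigma(0)\|\leq B|\omega|\;,\qquad
B=\frac{4g^2(1+\kappa^2)}{\ell\,(\gamma-\kappa w)}\;\max_{\text{even, odd}}\sum_n\frac{1}{\sqrt{\gamma^2+\varepsilon_n^2}}\;, \label{eq:B}
\end{equation}
where $\varepsilon_n$ are the eigenvalues of $H$ and the sum runs over the modes of one parity. The constant $B$ is bounded uniformly in $u$ and over the tuning range. Equations (\ref{eq:J})--(\ref{eq:B}) include the parabolic dispersion and all internal reflections.

\subsection{Multiple junctions}

For a network, we introduce the real symmetric matrix $X(\omega)$ and the locking margin $\mu$,
\begin{equation}
X(\omega)=\omega\,\mathbf{1}-\im\Sigma(\omega)\;,\qquad
\mu=\inf_{\omega\neq0}\;\lambda_{\min}\!\left(\frac{X(\omega)}{\omega}\right)\;, \label{eq:mu}
\end{equation}
where $\lambda_{\min}$ is the lowest eigenvalue. The margin depends only on the linear response and not on the pump. A finite margin requires $X(0)=0$. In this case, $K=\Sigma(0)$ is real and defines the energy
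\begin{equation}
F(\psi)=\psi^\dagger K\psi+\sum_i\left(\frac{\Gamma}{2}|\psi_i|^4-p_i|\psi_i|^2\right)\;. \label{eq:F}
\end{equation}
Our main result consists of three statements, which hold for every network of the form (\ref{eq:model}) and are proved in Appendices B.1--B.3:
\begin{enumerate}
\item If $\mu>0$, every solution converges to a single stationary state, which is a critical point of $F$. This holds for all pump rates and all initial fields in the condensates and junctions.
\item If $\mu>0$, a stationary state is stable in the sense of Lyapunov if and only if it is a local minimum of $F$.
\item If $\mu<0$, there are pump rates for which the network has a non-vanishing solution $\psi\,e^{-i\omega t}$ with $\omega\neq0$. These pump rates can all be chosen above any given value.
\end{enumerate}
The state in the third statement is governed by $\Sigma(\omega)$ instead of the programmed matrix $K$. We do not claim that it is stable. Apart from the borderline $\mu=0$, the three statements give a simple alternative. Either some pump profile makes the network lase at a second frequency, or no pump profile can produce persistent beating or chaos.

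Since the margin is independent of the pump, the photon numbers can be equalised by pumping strongly. We set $p_i=p+K_{ii}$ with $p>0$, which compensates the losses into the junctions, and define $n_0=p/\Gamma$ and $\xi=\max_i\sum_j|J_{ij}|/p$. For $\mu>0$, every stable state satisfies
\begin{equation}
n_0\leq n_i\leq(1+\xi)\,n_0\qquad\text{for all }i \label{eq:n}
\end{equation}
(see Appendix B.4). Its phases are a local minimum of an XY model in which each coupling differs from $J_{ij}$ by a factor between $1$ and $1+\xi$. The global minimum of $F$ is always stable, and its phases obey
\begin{equation}
H_{XY}(\theta)-\min H_{XY}\leq\xi\sum_{i>j}|J_{ij}|\;,\qquad H_{XY}=-\sum_{i>j}J_{ij}\cos(\theta_i-\theta_j)\;. \label{eq:XY}
\end{equation}
These bounds are a quantitative form of the strong-pump limit of Ref.~\cite{Hon20}. The first two statements make that limit available for junctions with memory.

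We can now connect the junctions of the previous section. Consider any layout with at most $D$ junctions per condensate and any set of real target couplings. We choose $g$ such that $DB<1$ for all settings, and we rescale the targets to lie below $J_{\max}$. Each junction is tuned to its target, and each condensate is detuned to cancel the shifts $\im\Sigma_{ii}(0)$ caused by its own junctions. For a real vector $x$, a junction between sites $i$ and $j$ then lowers $x^TX(\omega)x/\omega$ by at most $B(x_i^2+x_j^2)$. Hence,
\begin{equation}
\mu\geq1-DB>0\;. \label{eq:DB}
\end{equation}
Every such network locks, and its stable states obey eq.~(\ref{eq:n}). All settings are local and static, and neither $\mu$ nor $\xi$ deteriorates as $N$ grows.

\section{Discussion}

Stronger couplings lead to faster locking \cite{Ari26}, so it is natural to ask how strong they may be. We consider identical junctions on a bipartite graph in which every condensate has $D$ neighbours. The case $D=1$ is a single junction. If $u=0$ and the light travels at constant velocity with transit time $\tau$, the margin at the depths that make $J$ real is
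\begin{equation}
\mu=1-D|J|\tau\coth(\gamma\tau/2) \label{eq:FP}
\end{equation}
(see Appendix A.3). On other graphs with at most $D$ neighbours, this is a lower bound. For orientation, we take $m=6.5\times10^{-36}\,$kg, $\ell=18\,\mu$m and $\gamma=0.5\,\text{ps}^{-1}$, following the models of Ref.~\cite{Vre20}, together with $k\ell\simeq3\pi$. This gives $\tau\simeq2\,$ps and, for $D=3$, couplings up to about $0.08\,\text{ps}^{-1}$. The estimate neglects dispersion, but it suggests that the condition is compatible with operation on the scale of ten picoseconds.

According to eq.~(\ref{eq:FP}), internal reflections are harmful. When they are suppressed, the junction becomes a plain delay line with the limit $D|J|\tau=1$, analogous to the bound of Ref.~\cite{Ye94}. This limit can be exceeded. Suppose that a fraction $6J/5$ of the coupling arrives after a time $\tau$, and that a second arm adds $-J/5$ after $2\tau$. With $x=\omega\tau$ and the elementary inequality $|\sin x/x|\leq(2+\cos x)/3$, we find
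\begin{equation}
\left|\frac{\im\Sigma_{12}(\omega)}{\omega}\right|=|J|\tau\left|\frac{\sin x}{x}\right|\frac{6-2\cos x}{5}\leq|J|\tau\,\frac{(2+\cos x)(6-2\cos x)}{15}\leq\frac56\,|J|\tau\;.
\end{equation}
Locking is now guaranteed for $D|J|\tau<6/5$, although no light arrives earlier than before.

The best possible junction of this kind can be determined. We call a junction reflection-free if $\Sigma_{11}=\Sigma_{22}$ is independent of frequency, and we say that it has transit time $\tau$ if $\sigma_{12}$ vanishes at earlier times. Apart from this, its response is arbitrary. In Appendix B.5, we prove that $\mu\geq0$ implies
\begin{equation}
D|J|\tau\leq\frac{1}{\mathcal C}=1.8486\ldots\;, \label{eq:limit}
\end{equation}
where $\mathcal C$ is the H\"ormander-Bernhardsson constant of Fourier analysis \cite{Hor93,Bon25}. The bound is sharp. Every smaller value is reached with $\mu>0$ by a passive junction made of finitely many parallel delay lines. For comparison, two phase oscillators connected by a single delay line already have a \emph{stable} state with the wrong phase relation for $|J|\tau>\pi/2$ \cite{Sch89,Ear03}. The optimised junction excludes such states at couplings beyond this value.

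In an experiment, the dispersive terms will not cancel perfectly. Let $\im\Sigma(0)=E$ be the residual, and let $\mu>0$ be the margin after subtracting it. Strict locking is then no longer guaranteed, but the remaining motion is small. For all $T$,
\begin{equation}
\left(\int_0^T|\dot\psi|^2dt\right)^{1/2}\leq\frac{\|E\|}{\mu}\left(\int_0^T|\psi|^2dt\right)^{1/2}+\text{const} \label{eq:robust}
\end{equation}
(see Appendix B.1). In a lasing network, the long-time root-mean-square deviation from the reference frequency is therefore at most $\|E\|/\mu$, whatever the number of condensates.

\section{Conclusion}

In conclusion, we have identified the condition under which networks of photonic Josephson junctions relax for every pump profile, including the full retardation of the junctions. A waveguide with a tunable well and a tunable barrier satisfies this condition and realises arbitrary real couplings up to an overall scale. Additional arms raise the admissible coupling of a reflection-free junction to the optimal value (\ref{eq:limit}).

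These results have clear limits. They guarantee convergence and identify the stable states, but they do not guarantee that the global minimum is found. They assume single-mode condensates, which restricts the usable pump strength, and a gain that saturates instantaneously. A slow dye reservoir and noise remain to be included. On the other hand, the proof of the first two statements uses only that $F$ is analytic and confining, so that it applies equally to other saturation laws with these properties. As $\Sigma(\omega)$ is a linear response, the margin of a given device could be determined by spectroscopy before any problem is run on it.

\section*{APPENDIX A: JUNCTION MODEL}

\subsection*{1. Elimination of the waveguide field}

The real normalised eigenfunctions $\chi_n$ of $H$, $n=0,1,\ldots$, have parity $(-1)^n$ and eigenvalues $\varepsilon_n=ak_n^2-w$. On the left half of the waveguide, $\chi_n=A_n\cos(k_nx)$. Odd modes have $k_n\ell=n\pi$, and even modes obey $2ak_n\tan(k_n\ell/2)=u$. In both cases, $n\pi\leq k_n\ell<(n+1)\pi$ and $\sin(k_n\ell)\geq0$. The normalisation $A_n^2\,[\ell/2+\sin(k_n\ell)/2k_n]=1$ thus gives $A_n^2\leq2/\ell$.

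The amplitude $c_n$ of mode $n$ follows
\begin{equation}
(1+i\kappa)\dot c_n=-(\gamma+i\varepsilon_n)c_n-igA_n\left[\psi_1+(-1)^n\psi_2\right]\;.
\end{equation}
Solving this equation and inserting the result into $-ig\phi(0,t)$ and $-ig\phi(\ell,t)$ yields eq.~(\ref{eq:model}) with
\begin{equation}
(\sigma_{11}\pm\sigma_{12})(ds)=\frac{2g^2}{1+i\kappa}\sum_nA_n^2\exp\left(-\frac{\gamma+i\varepsilon_n}{1+i\kappa}\,s\right)ds\;.
\end{equation}
The upper sign refers to even $n$ and the lower sign to odd $n$. The decay rates $\gamma_n=(\gamma+\kappa\varepsilon_n)/(1+\kappa^2)$ are at least $(\gamma-\kappa w)/(1+\kappa^2)>0$ and grow as $n^2$. The kernel therefore has finite memory for any $b<\min_n\gamma_n$. An initial field of finite kinetic energy has $\sum_n|c_n(0)|<\infty$, so that $f$ decays as required.

The eigenvalues of the response are
\begin{equation}
\Sigma_\pm(\omega)=\Sigma_{11}\pm\Sigma_{12}=2g^2\sum_n\frac{A_n^2}{d_n(\omega)}\;,\qquad d_n(\omega)=\gamma+i\varepsilon_n-i(1+i\kappa)\omega\;,
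\end{equation}
and its eigenvectors $(1,\pm1)$ are orthogonal. We have $|d_n(\omega)|\geq|1+i\kappa|\gamma_n$ and
\begin{equation}
\Sigma_\pm(\omega)-\Sigma_\pm(0)=2ig^2(1+i\kappa)\,\omega\sum_n\frac{A_n^2}{d_n(\omega)\,d_n(0)}\;.
\end{equation}
This proves eq.~(\ref{eq:B}). The sum in $B$ converges uniformly in $u$ because $k_n\geq n\pi/\ell$.

\subsection*{2. Tuning of the coupling}

From eq.~(\ref{eq:link}), $\Sigma_{12}(0)=-ig^2G(0,\ell)$, where $G$ is the Green function of $H-i\gamma$. The solution of $(H-i\gamma)\varphi=0$ with $\varphi(0)=1$ and $\varphi'(0)=0$ is $\cos(kx)$ on the left half. On the right half, it is
\begin{equation}
\varphi(x)=\cos(kx)+\frac{u}{ak}\cos(k\ell/2)\sin\left[k(x-\ell/2)\right]\;.
\end{equation}
A unit source at $x=\ell$ gives $G(0,\ell)=1/[a\varphi'(\ell)]$, which is eq.~(\ref{eq:J}).

For a prescribed real $J$, we solve eq.~(\ref{eq:J}) for the barrier strength:
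\begin{equation}
u=\left[\frac{ig^2}{J}+ak\sin(k\ell)\right]\frac{4e^{ik\ell}}{(1+e^{ik\ell})^2}\;. \label{eq:u}
\end{equation}
It remains to show that this is real and positive at some depth. As $w$ increases, $\re k$ increases and $\im k$ remains positive. We follow the argument of eq.~(\ref{eq:u}) continuously while $\ell\,\re k$ runs from $j\pi$ to $(j+3)\pi$. For $|J|<J_{\max}$, the square bracket stays in one open half-plane, so its argument changes by less than $\pi$. The factor $1+e^{ik\ell}$ has a positive real part and is real at both ends, so it contributes no net change. The argument of $e^{ik\ell}$ increases by $3\pi$. The total increase exceeds $2\pi$, and hence $u$ crosses the positive real axis.

\subsection*{3. Constant group velocity}

We set $u=\kappa=0$ and replace $k\ell$ by $k_0\ell+(\omega+i\gamma)\tau$, with $k_0\ell$ a multiple of $\pi$. In prefactors, $k$ is replaced by $k_0$. The same Green function now gives
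\begin{equation}
\Sigma_\pm=\Sigma_0\,\frac{1\pm z}{1\mp z}\;,\qquad z=\rho\,e^{ik_0\ell}e^{i\omega\tau}\;,\qquad\rho=e^{-\gamma\tau}\;,\qquad\Sigma_0=\frac{g^2}{ak_0}\;.
\end{equation}
It follows that $|J|=2\Sigma_0\rho/(1-\rho^2)$ and
\begin{equation}
\left|\frac{\im\Sigma_\pm}{\omega}\right|=\frac{2\Sigma_0\rho\,|\sin\omega\tau|}{|\omega|\,|1\mp z|^2}\leq\frac{2\Sigma_0\rho\,\tau}{(1-\rho)^2}=|J|\tau\coth(\gamma\tau/2)\;.
\end{equation}
For the resonant parity, $\im\Sigma_\pm/\omega$ tends to this bound as $\omega\to0$. On a regular bipartite graph, the uniform and staggered vectors are eigenvectors of $X$ with eigenvalues $\omega-D\,\im\Sigma_\pm$. This gives eq.~(\ref{eq:FP}). The limit $\rho\to0$ at fixed $\Sigma_0\rho$ is a plain delay line of either sign, together with a constant loss that the pump compensates.

\section*{APPENDIX B: THEORETICAL METHODS}

The energy estimate below is the frequency-domain method of Popov \cite{Pop61}, in the form used for Volterra equations \cite{Gri90}. The use of the \L{}ojasiewicz inequality for equations with memory follows Ref.~\cite{Ver08}, and its use for stability follows Ref.~\cite{Abs06}. We write $\nabla F=\partial F/\partial\psi^*$ and $F(t)=F(\psi(t))$. The constants $C,c>0$ may change from line to line.

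\subsection*{1. Energy balance}

Let $\mu>0$ and define $M(t)=-\int_{(t,\infty)}\sigma(ds)$, so that $\|M(t)\|\leq Ce^{-bt}$. Inserting $\psi(t-s)=\psi(t)-\int_0^s\dot\psi(t-r)\,dr$ into eq.~(\ref{eq:model}) gives
\begin{equation}
(1+i\kappa)\dot\psi(t)+\int_0^tM(t-s)\dot\psi(s)\,ds=-\nabla F+h(t)\;,\qquad h(t)=f(t)-M(t)\psi(0)\;. \label{eq:grad}
\end{equation}
The term $h$ vanishes if the junction fields are initially stationary for the given $\psi(0)$. We measure it by $h_0=\sup_te^{bt}|h(t)|$. The Fourier transform of the memory is
\begin{equation}
\hat M(\omega)=\int_0^\infty e^{i\omega t}M(t)\,dt=\frac{i}{\omega}\left[\Sigma(\omega)-\Sigma(0)\right]\;.
\end{equation}
Since $\Sigma$ is symmetric and $\Sigma(0)$ is real, the Hermitian part of $1+i\kappa+\hat M(\omega)$ equals $X(\omega)/\omega$. Plancherel's theorem, applied to the restriction of $\dot\psi$ to an interval $[T,T']$, thus yields
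\begin{equation}
\re\int_T^{T'}\dot\psi(t)^\dagger\left[(1+i\kappa)\dot\psi(t)+\int_T^tM(t-s)\dot\psi(s)\,ds\right]dt\geq\mu\int_T^{T'}|\dot\psi|^2dt\;.
\end{equation}
We collect the earlier history in $h_T(t)=h(t)-\int_0^TM(t-s)\dot\psi(s)\,ds$. Using $\dot F=2\,\re\dot\psi^\dagger\nabla F$ and $2|\dot\psi||h_T|\leq\mu|\dot\psi|^2+|h_T|^2/\mu$, we obtain
\begin{equation}
F(T')+\mu\int_T^{T'}|\dot\psi|^2dt\leq F(T)+\frac1\mu\int_T^{T'}|h_T|^2dt\;. \label{eq:energy}
\end{equation}
For $T=0$, the right-hand side is bounded. As $F\to\infty$ for $|\psi|\to\infty$, the solution is bounded and exists for all times. Furthermore, $\dot\psi$ is square integrable, and it is bounded by eq.~(\ref{eq:model}).

A residual $E=\im\Sigma(0)$ only replaces $h$ by $h-iE\psi$ in eq.~(\ref{eq:grad}). Equation (\ref{eq:energy}) with $T=0$ then gives global existence by Gronwall's inequality. Together with the lower bound on $F$ and the triangle inequality, it gives eq.~(\ref{eq:robust}).

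\subsection*{2. Convergence and stability}

We quantify the memory at time $T$ by
\begin{equation}
q(T)=h_0^2e^{-bT}+\int_0^Te^{-b(T-s)}|\dot\psi(s)|^2ds\;,\qquad\dot q=|\dot\psi|^2-bq\;.
\end{equation}
The Cauchy-Schwarz inequality gives $|h_T(t)|\leq Ce^{-b(t-T)}\sqrt{q(T)}$ for $t\geq T$. Equations (\ref{eq:energy}) and (\ref{eq:grad}) then imply
\begin{equation}
F(T')+\mu\int_T^{T'}|\dot\psi|^2dt\leq F(T)+Cq(T)\;,\qquad|\nabla F|\leq C\left(|\dot\psi|+\sqrt q\right)\;. \label{eq:two}
\end{equation}
Since $\dot\psi$ is square integrable, $q$ is integrable and tends to zero. The first inequality shows that $\limsup F\leq\liminf F$, so that $F(t)$ has a limit $F_\infty$. The second shows that $\nabla F$ is square integrable along the solution. It is also uniformly continuous in time and hence tends to zero. All limit points are therefore critical points with energy $F_\infty$.

The \L{}ojasiewicz inequality \cite{Loj63} states that each critical point of a real analytic function, with critical value $F_*$, has a neighbourhood in which
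\begin{equation}
|F-F_*|^{1-\alpha}\leq C|\nabla F| \label{eq:loj}
\end{equation}
for some $0<\alpha\leq1/2$. Suppose that eq.~(\ref{eq:loj}) and $q\leq1$ hold along the solution between $T_0$ and $T_1\leq\infty$, and that $F(T_1)\geq F_*$. We define
\begin{equation}
y(T)=\int_T^{T_1}|\dot\psi|^2dt+\frac{q(T)}{2}\;,\qquad\dot y=-\frac12\left(|\dot\psi|^2+bq\right)\;.
\end{equation}
By eq.~(\ref{eq:two}), $y\leq C(|F-F_*|+q)$. With eq.~(\ref{eq:loj}), this gives $y^{1-\alpha}\leq C(|\dot\psi|+\sqrt q)$, and hence $-\dot y\geq c\,|\dot\psi|\,y^{1-\alpha}$. If $y$ reaches zero, the solution is constant from then until $T_1$. In either case, integration bounds the length of the trajectory:
\begin{equation}
\int_{T_0}^{T_1}|\dot\psi|\,dt\leq C\left(|F(T_0)-F_*|+q(T_0)\right)^\alpha\;. \label{eq:length}
\end{equation}

To prove the first statement, we take $F_*=F_\infty$ and $T_1=\infty$. The set of limit points is compact, so finitely many neighbourhoods cover it, and eq.~(\ref{eq:loj}) holds with common constants at all late times. The trajectory has finite length by eq.~(\ref{eq:length}) and therefore converges.

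For the second statement, we call a stationary state $\psi_*$ stable if the solution stays arbitrarily close to it whenever $|\psi(0)-\psi_*|$ and $h_0$ are sufficiently small. Let $\psi_*$ be a local minimum. We choose an arbitrarily small closed ball around it in which $F\geq F_*$ and eq.~(\ref{eq:loj}) hold, and let $T_1$ be the first exit time. Up to this time, eq.~(\ref{eq:two}) gives $q\leq C(F(0)-F_*+h_0^2)$, which is below one for small perturbations. By eq.~(\ref{eq:length}) with $T_0=0$, the trajectory is then too short to leave the ball. Thus, $\psi_*$ is stable.

If $\psi_*$ is not a local minimum, there are initial states arbitrarily close to it with $F(0)<F_*$ and $h=0$. By eq.~(\ref{eq:energy}), they converge to critical points with energy below $F_*$. Equation (\ref{eq:loj}) excludes such points from a fixed neighbourhood of $\psi_*$. These solutions leave that neighbourhood, and $\psi_*$ is unstable.

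\subsection*{3. Necessity of the condition}

We write $Z(\omega)=(1+i\kappa)\omega+i\Sigma(\omega)=X(\omega)+iR(\omega)$, with $R$ real and symmetric. The field $\psi e^{-i\omega t}$ solves eq.~(\ref{eq:model}), with the exponentially decaying $f$ generated by its own past, if
\begin{equation}
\left[Z(\omega)-iP\right]\psi=0\;,\qquad P=\mathrm{diag}\left(p_i-\Gamma|\psi_i|^2\right)\;. \label{eq:harm}
\end{equation}
It suffices to find a real diagonal $P$ and an $\omega\neq0$ for which $Z(\omega)-iP$ is singular. A null vector $\psi$ then determines the pump rates $p_i=P_{ii}+\Gamma|\psi_i|^2$. They can all be made large, because $\psi$ can be scaled up and $p_i$ is arbitrary wherever $\psi_i=0$.

If $\mu<0$, there are $\omega_1\neq0$ and a \emph{real} vector $x$ with $X(\omega_1)x=\lambda x$ and $\lambda/\omega_1<0$. This is where reciprocity enters. Let $S$ be the set of sites with $x_i\neq0$. We put $P_{ii}=(R(\omega_1)x)_i/x_i$ on $S$ and $P_{ii}=L$ on the remaining $r$ sites. The restriction of $Z(\omega_1)-iP$ to $S$ then has the eigenvalue $\lambda$. As $L\to\infty$, the polynomial $(-iL)^{-r}\det[Z(\omega_1)-iP-\zeta]$ converges locally uniformly in $\zeta$ to the characteristic polynomial of this restriction. By Hurwitz's theorem, we can fix $L$ such that $Z(\omega_1)-iP$ has an eigenvalue whose real part has the sign opposite to $\omega_1$.

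We now increase $|\omega|$ from $|\omega_1|$ without changing its sign. Since $\Sigma$ is bounded, the real parts of all eigenvalues of $Z(\omega)-iP$ eventually have the sign of $\omega_1$. By continuity, there is an imaginary eigenvalue $i\beta$ at some intermediate frequency. Replacing $P$ by $P+\beta$ solves eq.~(\ref{eq:harm}) and proves the third statement.

\subsection*{4. Photon numbers and XY energy}

For $p_i=p+K_{ii}$, the energy reads
\begin{equation}
F=\sum_i\left(\frac{\Gamma}{2}n_i^2-pn_i\right)-2\sum_{i>j}J_{ij}\sqrt{n_in_j}\cos(\theta_i-\theta_j)\;.
\end{equation}
Its critical points obey $(\Gamma n_i-p)\psi_i=\sum_{j\neq i}J_{ij}\psi_j$. At the brightest site, this gives $\Gamma n_i-p\leq\xi p$, which is the upper bound in eq.~(\ref{eq:n}). Next, we displace a single $\psi_i$ by a distance $s$ perpendicular to itself in the complex plane, or in any direction if $\psi_i=0$. The coupling term is linear in this displacement, so the second-order change of $F$ is $(\Gamma n_i-p)s^2$. At a local minimum, it is non-negative, which gives the lower bound.

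At fixed photon numbers, $F$ is an XY energy with couplings proportional to $J_{ij}\sqrt{n_in_j}/n_0=J_{ij}(1+\xi/2+e_{ij})$, where $|e_{ij}|\leq\xi/2$. The phases $\theta$ of a global minimum of $F$ minimise this energy. Comparing them with a ground state of $H_{XY}$ gives $(1+\xi/2)[H_{XY}(\theta)-\min H_{XY}]\leq2\sum_{i>j}|J_{ij}e_{ij}|$, from which eq.~(\ref{eq:XY}) follows.

\subsection*{5. Optimal junction}

We use the following result \cite{Hor93,Bon25}. The smallest constant $\mathcal C$ for which $|\varphi(0)|\leq\mathcal C\int|\varphi(\omega)|\,d\omega$ holds for all integrable entire functions of exponential type at most $\pi$ satisfies $0.5409288219\leq\mathcal C\leq0.5409288220$. By rescaling, integrable functions of type at most $\tau$ obey the sharp inequality
\begin{equation}
\pi|\varphi(0)|\leq\mathcal C\tau\int|\varphi(\omega)|\,d\omega\;. \label{eq:HB}
\end{equation}
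These are the continuous integrable functions whose Fourier transform vanishes outside $[-\tau,\tau]$.

The adjacency matrix of a $D$-regular bipartite graph has extreme eigenvalues $\pm D$. For reflection-free junctions with cancelled self-shifts, we therefore have
\begin{equation}
\mu=1-D\sup_{\omega\neq0}\left|\im\Sigma_{12}(\omega)/\omega\right|\;.
\end{equation}
Let $\mu\geq0$, so that $J$ is real, and let $J\neq0$. We define $\nu(t)=\re M_{12}(t)/J$, which equals one for $0\leq t<\tau$. Its cosine transform $\tilde\nu(\omega)=\int_0^\infty\nu(t)\cos(\omega t)\,dt$ is the even part of $-\im\Sigma_{12}(\omega)/J\omega$. Hence, $|\tilde\nu|\leq1/D|J|$. If $\varphi$ is integrable and of type at most $\tau$, then $\int\varphi(\omega)\cos(\omega t)\,d\omega$ vanishes for $t\geq\tau$. Fubini's theorem and Fourier inversion give
\begin{equation}
\int\tilde\nu(\omega)\varphi(\omega)\,d\omega=\int_0^\infty dt\int\varphi(\omega)\cos(\omega t)\,d\omega=\pi\varphi(0)\;.
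\end{equation}
Thus, $\pi|\varphi(0)|\leq\int|\varphi|\,d\omega/D|J|$ for all such $\varphi$. Since eq.~(\ref{eq:HB}) is sharp, $\mathcal C\tau\leq1/D|J|$, which is eq.~(\ref{eq:limit}).

To show that the bound can be approached, we fix $\eta>0$. By eq.~(\ref{eq:HB}) and the Hahn-Banach theorem, there is a function $s(\omega)$ with $|s|\leq\mathcal C(\tau+\eta)$ such that $\int s\varphi\,d\omega=\pi\varphi(0)$ for all integrable $\varphi$ of type at most $\tau+\eta$. This class is invariant under reflection and complex conjugation, so we may take $s$ real and even. Let $\hat r(\omega)$ be the Fourier transform of a smooth, even probability density supported in $[-\eta,\eta]$, and set
\begin{equation}
\nu_0(t)=\frac1\pi\int s(\omega)\,\hat r(\omega)\cos(\omega t)\,d\omega\;.
\end{equation}
This function is real, even and continuous. For $|t|\leq\tau$, the choice $\varphi=\hat r(\omega)\cos(\omega t)$ shows that $\nu_0(t)=1$.

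We truncate it at a time $\tau_1>\tau$ by defining
\begin{equation}
\nu_1(t)=\nu_0(t)\,\frac{(\tau_1-|t|)_+-(\tau-|t|)_+}{\tau_1-\tau}\;,
\end{equation}
which still equals one on $[0,\tau]$. The triangle $(\tau_1-|t|)_+$ is the Fourier transform of a positive function with integral $\tau_1$, and likewise for $\tau$. Consequently, $\tilde\nu_1$ is the convolution of $s\hat r$ with a function whose $L^1$ norm is at most $(\tau_1+\tau)/(\tau_1-\tau)$. As $|\hat r|\leq1$,
\begin{equation}
\sup|\tilde\nu_1|\leq\mathcal C\,(\tau+\eta)\,\frac{\tau_1+\tau}{\tau_1-\tau}\;.
\end{equation}
Finally, we approximate $\nu_1$ on $[\tau,\tau_1]$ by a real step function $\nu$. This changes the cosine transform by no more than the $L^1$ error. For small $\eta$, large $\tau_1$ and fine steps, $\sup|\tilde\nu|$ exceeds $\mathcal C\tau$ by arbitrarily little.

The memory $M_{12}=J\nu$ belongs to a kernel $\sigma_{12}$ with one real delta function at each step. This is a finite set of delay lines, none shorter than $\tau$. The junction is passive if its constant loss $\Sigma_{11}$ is at least the sum of the absolute weights, and this loss does not enter $\mu$. Its margin is $\mu=1-D|J|\sup|\tilde\nu|$, which can therefore be made positive for any given $D|J|\tau<1/\mathcal C$.

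\begin{thebibliography}{99}
\bibitem{Luc14} A. Lucas, Front. Phys. \textbf{2}, 5 (2014).
\bibitem{Nix13} M. Nixon, E. Ronen, A. A. Friesem, and N. Davidson, Phys. Rev. Lett. \textbf{110}, 184102 (2013).
\bibitem{Ber17} N. G. Berloff \emph{et al.}, Nat. Mater. \textbf{16}, 1120 (2017).
\bibitem{Kla10} J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature \textbf{468}, 545 (2010).
\bibitem{Vre20} M. Vretenar, B. Kassenberg, S. Bissesar, C. Toebes, and J. Klaers, \emph{Controllable Josephson junction for photon Bose-Einstein condensates}, arXiv:2001.09828.
\bibitem{Toe22} C. Toebes, M. Vretenar, and J. Klaers, Commun. Phys. \textbf{5}, 59 (2022).
\bibitem{Kal18} K. P. Kalinin and N. G. Berloff, New J. Phys. \textbf{20}, 113023 (2018).
\bibitem{Hon20} M. Honari-Latifpour and M.-A. Miri, Phys. Rev. Research \textbf{2}, 043335 (2020).
\bibitem{Yu26} C. Yu, Y. Xu, X. Ye, Y. Zhou, and S. Ghosh, arXiv:2611.05782.
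\bibitem{Din26} K. Dini, S. Zanotti, and T. C. H. Liew, arXiv:2611.06087.
\bibitem{Toe20} J. D. T\"opfer, H. Sigurdsson, L. Pickup, and P. G. Lagoudakis, Commun. Phys. \textbf{3}, 2 (2020).
\bibitem{Ari26} D. Aristov, A. Alexandrov, and P. G. Lagoudakis, arXiv:2612.05863.
\bibitem{Lan80} R. Lang and K. Kobayashi, IEEE J. Quantum Electron. \textbf{16}, 347 (1980).
\bibitem{Sch89} H. G. Schuster and P. Wagner, Prog. Theor. Phys. \textbf{81}, 939 (1989).
\bibitem{Ear03} M. G. Earl and S. H. Strogatz, Phys. Rev. E \textbf{67}, 036204 (2003).
\bibitem{Bar26} A. E. D. Barioni, A. N. Montanari, and A. E. Motter, arXiv:2608.10076.
\bibitem{Ye94} H. Ye, A. N. Michel, and K. Wang, Phys. Rev. E \textbf{50}, 4206 (1994).
\bibitem{Hor93} L. H\"ormander and B. Bernhardsson, \emph{An extension of Bohr's inequality}, in \emph{Boundary Value Problems for Partial Differential Equations and Applications} (Masson, Paris, 1993), p. 179.
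\bibitem{Bon25} A. Bondarenko, J. Ortega-Cerd\`a, D. Radchenko, and K. Seip, arXiv:2504.05205.
\bibitem{Pop61} V. M. Popov, Autom. Remote Control \textbf{22}, 857 (1961).
\bibitem{Gri90} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, 1990).
\bibitem{Ver08} V. Vergara and R. Zacher, Math. Z. \textbf{259}, 287 (2008).
\bibitem{Abs06} P.-A. Absil and K. Kurdyka, Syst. Control Lett. \textbf{55}, 573 (2006).
\bibitem{Loj63} S. \L{}ojasiewicz, in \emph{Les \'Equations aux D\'eriv\'ees Partielles} (CNRS, Paris, 1963), p. 87.
\end{thebibliography}

\end{document}
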